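\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\osc{\operatorname{osc}}
\def\m{\mathfrak{m}}
\def\a{\mathfrak{a}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}
\title{The F-signature of a normal semigroup ring, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Singh's theorem that the F-signature of a normal
affine semigroup ring exists, is positive and rational, and is the same in
every characteristic. The proof uses no Hilbert-Kunz theory, tight closure, or
convex geometry. Sorting exponents modulo $2$ gives a finite linear system over
$\Q$, whose solution yields the F-signature for all primes at once.
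\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian $\N$-graded domain of dimension $d$, with $R_0$ a
perfect field of characteristic $p>0$. For each power $q$ of $p$, write the
$R$-module $R^{1/q}$ as the direct sum of $R^{a_q}$ and a module having no
nonzero free summand. The {\it F-signature}, introduced by Huneke and Leuschke
\cite{HL}, is
$$
s(R)=\lim_{q\to\infty}\frac{a_q}{q^d}.
$$
Our purpose is to prove the following theorem directly from this definition.

\begin{theorem}[Singh \cite{Si}] \label{main}
Suppose that $K$ is a perfect field of characteristic $p>0$, and that
$R\subseteq K[x_1,\dots,x_n]$ is a normal $K$-subalgebra generated by finitely
many monomials. Then the limit $s(R)$ exists, and it is rational and positive.
It is determined by the semigroup of monomials in $R$; in particular, it is
independent of $K$ and of $p$.
\end{theorem}

Singh re-embeds the semigroup and writes $a_q$ as a difference of two
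Hilbert-Kunz functions. He then applies a theorem of Monsky for existence, one
of Watanabe \cite{Wa} for rationality, and tight closure theory for positivity.
The simplest earlier proofs that we know are polyhedral: see Bruns
\cite[Theorem 3.1]{Br} and Von Korff \cite[Theorem 3.3]{VK}, and compare
Watanabe and Yoshida \cite[Theorem 5.1]{WY}. Bruns and Von Korff first split
$R^{1/q}$ according to residue classes of exponents. Their route then requires
the description of the semigroup by the primitive facet inequalities of a cone,
a matching of free summands with lattice points of a polytope, the convergence
of normalized lattice point counts to a volume, and the rationality of that
volume.

We keep the splitting, which is also found in \cite{BG}, and need none of the
other four ingredients. Existence, rationality, and independence of $p$ are all
read off from one identity, \eqref{key} below. The tools are division with
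remainder, the ascending chain condition, and the fact that an injective
endomorphism of a finite-dimensional vector space is surjective. The price is
that we obtain $s(R)$ from a linear system, and do not obtain the volume
formula.

The closest earlier argument is that of Smith and Van den Bergh
\cite[Proposition 3.3.1]{SV}, developed further by Yao \cite{Ya}. For a strongly
F-regular ring of finite F-representation type, they record the action of
Frobenius on summands in a matrix and apply Perron's theorem. This method is
known to give existence, positivity, and rationality in a fixed characteristic.
Lemma \ref{finite} is a direct substitute for its two hypotheses. We define the
matrix for every positive integer, not only for $p$, and compare different
characteristics by observing that these matrices commute. Holte \cite{Ho} found
the same commutation for the matrices that govern carries in addition; these
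reappear in Example \ref{segre}. The estimate \eqref{contract} and the identity
\eqref{key} are standard devices for Markov chains, namely Doeblin's argument
and the Poisson equation. No result about Markov chains is assumed in the proof.

\section{Semigroup rings}

Let $R$ be as in Theorem \ref{main}, with homogeneous maximal ideal $\m$. Let
$S\subseteq\N^n$ be the semigroup of exponents of its monomials, and let
$L\subseteq\Z^n$ be the group generated by $S$. For $M\subseteq L$, we write
$K[M]$ for the $K$-span of the monomials $x^v$ with $v\in M$. Thus $R=K[S]$, the
Laurent polynomial ring $K[L]$ is a localization of $R$, and $L$ has rank $d$.

For $M\subseteq L$, an integer $m\ge1$, and $c\in L$, set
$$
M_{m,c}=\{v\in L : mv+c\in M\}.
$$
Directly from this definition, for $w,b\in L$ and $k\ge1$,
\begin{equation}\label{rules}
M_{m,c+mw}=M_{m,c}-w,\qquad (M+w)_{m,c}=M_{m,c-w},\qquad
(M_{k,c})_{m,b}=M_{km,\,c+kb}.
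\end{equation}
Note also that $S_{m,c}+S\subseteq S_{m,c}$, so $K[S_{m,c}]$ is an $R$-module.

The {\it type}\/ $[M]$ of $M$ is its class up to translation by $L$. Let $X$ be
the set of types of all the sets $S_{m,c}$; it contains $[S]=[S_{1,0}]$. Let $V$
be the vector space of functions $X\to\Q$, and let $\delta\in V$ be $1$ at $[S]$
and $0$ elsewhere. Define averaging operators on $V$ by
$$
(T_mf)[M]=\frac1{m^d}\sum_{c\in L/mL}f[M_{m,c}].
$$
These are well defined by \eqref{rules}. When $c$ and $b$ run through
representatives modulo $kL$ and $mL$ respectively, $c+kb$ runs through
representatives modulo $kmL$. Hence
$$
T_kT_m=T_{km}=T_mT_k .
$$
The set $X$, the function $\delta$, and the operators $T_m$ depend only on the
semigroup $S$.

\begin{lemma}\label{count}
For every power $q$ of $p$, we have $a_q/q^d=(T_q\delta)[S]$.
\end{lemma}

\begin{proof}
As $K$ is perfect, the monomials $x^{u/q}$ with $u\in S$ form a $K$-basis of
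$R^{1/q}$. Sorting them by the class of $u$ modulo $qL$ gives
$$
R^{1/q}=\bigoplus_{c\in L/qL}x^{c/q}\,K[S_{q,c}].
$$
The summands with $[S_{q,c}]=[S]$ are isomorphic to $R$. It is enough to show
that every homomorphism from any other summand to $R$ has image in $\m$, for
then the sum of the other summands cannot map onto $R$.

Let $M=S_{q,c}$. Since $K[M]$ lies in the fraction field of $R$, a homomorphism
$K[M]\to R$ is multiplication by an element $\theta$ of that field. Suppose its
image is not in $\m$. Then $\theta x^v\in R$ has nonzero constant term for some
$v\in M$, so $\theta$ is a Laurent polynomial in which $x^{-v}$ occurs. For each
$w\in M$, the monomial $x^{w-v}$ then occurs in $\theta x^w\in R$. Therefore
$M\subseteq v+S\subseteq M$, and $[M]=[S]$.
\end{proof}

\begin{lemma}\label{finite}
\begin{enumerate}
\item The set $X$ is finite.
\item There is an integer $m_0$ such that every type in $X$ has a representative
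$M$ with $M_{m,0}=S$ for all $m\ge m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N$ generate $S$, let $\gamma=\sum|g_i|$ be the sum of their
lengths, and let $B$ be the finite set $\{v\in L:|v|\le2\gamma\}$. We claim that
\begin{equation}\label{box}
S_{m,c}=(S_{m,c}\cap B)+S\qquad\text{whenever}\quad |c|\le m\gamma.
\end{equation}
Given $v\in S_{m,c}$, write $mv+c=\sum(mb_i+r_i)g_i$ with integers $b_i\ge0$ and
$0\le r_i<m$. Then $w=v-\sum b_ig_i$ satisfies $mw+c=\sum r_ig_i$. So
$w\in S_{m,c}$ and $m|w|\le2m\gamma$, which proves the claim.

(1) Each class in $L/mL$ has a representative $c=\sum r_ig_i$ with $0\le r_i<m$.
Every type in $X$ is therefore of the form $[S_{m,c}]$ with $c\in S$ and
$|c|\le m\gamma$. By \eqref{box}, it is determined by a subset of $B$.

(2) Fix $c\in S$, and suppose that $v\in L$ lies in $S_{m,c}$ for infinitely many
$m$. The corresponding monomials $x^{mv+c}$ generate an ideal of the Noetherian
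ring $R$, so one of them divides a later one in $R$. Their quotient is a
positive power of $x^v$, and so $v\in S$ because $R$ is normal.

As $B$ is finite, it follows that $S_{m,c}\cap B\subseteq S$ for $m\gg0$, and
then $S_{m,c}\subseteq S$ by \eqref{box}. The opposite inclusion holds since
$c\in S$. Now represent a given type by $M=S_{k,c}$ with $c\in S$. Then
$M_{m,0}=S_{km,c}=S$ for $m\gg0$, and by (1) one bound serves for all types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in V$, put $\osc f=\max f-\min f$. Averaging does not increase this
quantity. If $m\ge m_0$, then by Lemma \ref{finite} each value of $T_mf$ is an
average of $m^d$ values of $f$, one of which is $f[S]$. That term cancels in the
difference of two values of $T_mf$, so
\begin{equation}\label{contract}
\osc(T_mf)\le(1-m^{-d})\osc f\qquad\text{for}\quad m\ge m_0.
\end{equation}
Iterating this with $m$ a fixed large power of an integer $k\ge2$, we see that
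$\osc(T_{k^e}f)\to0$ as $e\to\infty$.

If $f-T_2f$ is constant, then $\osc f=\osc(T_{2^e}f)$ for all $e$, so $f$ is
constant. Thus $1-T_2$ is injective on the finite-dimensional space
$V/\{\text{constants}\}$, and hence surjective. We may therefore choose
$\sigma\in\Q$ and $h\in V$ with
\begin{equation}\label{key}
\delta=\sigma+h-T_2h.
\end{equation}
Apply $T_q$, which fixes constants and commutes with $T_2$:
$$
T_q\delta-\sigma=T_qh-T_2(T_qh).
$$
At $[S]$, the right side is a value of $T_qh$ minus an average of values of
$T_qh$. By Lemma \ref{count},
$$
\left|\frac{a_q}{q^d}-\sigma\right|\le\osc(T_qh)\longrightarrow0
\qquad\text{as}\quad q=p^e\to\infty .
$$
So $s(R)$ exists and equals the rational number $\sigma$. It depends only on
$S$, since the equation \eqref{key} does.

Finally, fix a power $q_0\ge m_0$ of $p$. Each value of $T_{q_0}\delta$ is at
least $q_0^{-d}$ by Lemma \ref{finite}\,(2). Further averaging preserves this
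bound, and so $s(R)\ge q_0^{-d}>0$.
\end{proof}

\begin{remark}
The proof that $(T_q\delta)[S]$ has a rational limit independent of $p$ applies
to any $f\in V$ in place of $\delta$. For an $\m$-primary monomial ideal $\a$,
take $f[M]=\dim_K K[M]/\a K[M]$. Then $(T_qf)[S]=\ell(R/\a^{[q]})/q^d$, and we
recover the rationality of the Hilbert-Kunz multiplicity of $\a$. This is the
theorem of Watanabe \cite{Wa} on which the proof in \cite{Si} rests.
\end{remark}

\section{Examples}

The following computations illustrate \eqref{key}; they are not part of the
proof.

\begin{example}\label{segre}
Let $R$ be the Segre product of polynomial rings in $r\ge2$ and $t\ge2$
variables, so that $d=r+t-1$. Here $S=L\cap\N^{d+1}$, where $L$ is the kernel of
$$
\lambda:\Z^{d+1}\to\Z,\qquad
\lambda(w)=w_1+\dots+w_r-w_{r+1}-\dots-w_{d+1}.
$$
For $w\in\Z^{d+1}$, the type of $M(w)=\{v\in L:v+w\in\N^{d+1}\}$ depends only on
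$j=\lambda(w)$; call it $\tau_j$. We have $\tau_0=[S]$. If $j\ne0$, then $M(w)$
has more than one minimal element in the componentwise order, so
$\tau_j\ne[S]$.

Given $c\in L$, write $c+w=mw'+\rho$ with $\rho\in\{0,\dots,m-1\}^{d+1}$. Then
$M(w)_{m,c}=M(w')$, which has type $\tau_{j'}$ where
\begin{equation}\label{step}
mj'=j-\lambda(\rho).
\end{equation}
Since $\lambda$ is a split surjection, as $c$ runs through $L/mL$ each $\rho$ with
$\lambda(\rho)\equiv j \pmod m$ occurs exactly once. Put $\kappa=t-1-j$ and
$\kappa'=t-1-j'$, and replace $\rho_i$ by $m-1-\rho_i$ for $r<i\le d$. Then
\eqref{step} becomes
$$
\kappa+\rho_1+\dots+\rho_d=m\kappa'+\rho_{d+1}.
$$
This is the rule for passing from a carry $\kappa$ to the next carry $\kappa'$
when $d$ numbers are added in base $m$, and $X$ consists of the types with
$0\le\kappa\le d-1$.

Let $E(d,\kappa)$ count the permutations of $d$ letters with $\kappa$ descents.
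Holte \cite{Ho} proved that, for independent uniformly distributed digits, the
distribution $E(d,\kappa)/d!$ on carries is stationary. Averaging \eqref{key}
against it cancels $h-T_2h$ and leaves
$$
s(R)=E(d,t-1)/d!,
$$
the value found in \cite{Si}.
\end{example}

\begin{example}
For $r=t=2$ one can solve \eqref{key} by hand. The types are
$\tau_{-1},\tau_0,\tau_1$. On $\{0,1\}^4$, the form $\lambda$ takes the value $0$
six times and each of the values $\pm1$ four times. By \eqref{step}, the function
$T_2\delta$ is $6/8$ at $\tau_0$ and $4/8$ at $\tau_{\pm1}$, that is,
$T_2\delta=\frac12+\frac14\delta$. Hence \eqref{key} holds with
$h=\frac43\delta$ and $\sigma=\frac23$, and $s(R)=2/3$ in every characteristic.
\end{example}

\end{document}
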